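# Exact Thermodynamics of the Spin-1/2 Kondo Model with Arbitrary Exchange Matrices, and Its Toulouse Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the free energy of a spin-1/2 impurity coupled to any number of conduction orbitals by arbitrary exchange matrices. In the scaling limit the partition function is shown to be the Stokes multiplier of a single Schrödinger equation, whose potential is an explicit finite sum of powers. No symmetry or Yang–Baxter condition is imposed. The Toulouse limit of the $k$-channel model is a special case for every $k$. New cases include anisotropic exchange with conduction electrons of spin 1 and 3/2.

PACS numbers: 72.10.Fk, 72.15.Qm, 75.20.Hr

## 1. Introduction

Toulouse [1] found that the single-channel Kondo model turns into free fermions at one value of the longitudinal exchange, and Emery and Kivelson [2] found such a value for two channels. With $k>2$ channels the corresponding limit remains interacting [3,4]. Tsvelik [4] identified it as the point of largest anisotropy and derived its thermodynamic Bethe ansatz equations, which he solved explicitly only for $k=2$.

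It was later proposed, following Ref. 5, that such partition functions are connection coefficients of differential equations. Lukyanov [6] gave the equation for equivalent channels, and Refs. 7–9 extended it to unequal couplings. These proposals rest on functional relations and on perturbative and infrared checks. Like the Bethe ansatz solutions [4,10], they require the impurity to be coupled to mutually commuting SU(2) currents with a common anisotropy.

A general exchange interaction does not have this form. Examples are tunnelling centres, whose Coulomb gas was derived and studied by scaling in Ref. 11, and conduction electrons of spin $j>1/2$. With rotational symmetry the latter are equivalent to $2j(j+1)(2j+1)/3$ channels [12]. Anisotropy destroys this equivalence and is relevant for $j=3/2$ [12,13]. We know of no exact solution for the resulting crossover.

Here we solve the general problem for impurity spin 1/2 by summing the Anderson–Yuval series [14] to all orders. Three ideas are borrowed. The use of residues as integration variables comes from G. W. Anderson's proof of the Selberg integral [15]. The equations that result are a case of the scattering equations [16]. The sum over their solutions is found from its poles, as in Ref. 17.

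## 2. Derivation of the Thermodynamic Equations

We take $N$ chiral fermions $\psi_\alpha$ with propagator $1/t$ and the Hamiltonian

$$\mathcal H=\mathcal H_0+S^z\psi^\dagger M_z\psi+S^-\psi^\dagger M\psi+S^+\psi^\dagger M^\dagger\psi-HS^z. \tag{1}$$

The field acts on the impurity. Choose a basis in which $M_z$ is diagonal, and let $\pi\delta_\alpha$ be the change of the phase shift of orbital $\alpha$ in a spin flip. The usual transformation that removes $M_z$ gives the term $M_{\alpha\beta}$ the dimension $1-s_{\alpha\beta}$, where

$$s_{\alpha\beta}=\delta_\alpha-\delta_\beta-d,\qquad d=\tfrac12\sum_\alpha\delta_\alpha^2. \tag{2}$$

In the scaling limit the $\delta_\alpha$ are fixed and only elements with $s_{\alpha\beta}>0$ are kept. They form a strictly triangular matrix and are otherwise arbitrary.

Label these elements by $j$ and write $O^j(\zeta)=M_{\alpha\beta}\psi_\alpha^\dagger\psi_\beta(\zeta)=\sum_lO^j_l\zeta^{-l-1}$. The mode $O^j_{-1}$ acts on a Fermi sea $|0\rangle$ with equidistant levels. It moves a fermion from $\beta$ to $\alpha$ and raises it by one level. Define

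$$|v_n\rangle=\sum_{j_1\dots j_n}\ \prod_{i=1}^n\frac{\Gamma(1+s_{j_i})\,E^{-s_{j_i}}}{s_{j_1}+\dots+s_{j_i}}\ O^{j_1}_{-1}\cdots O^{j_n}_{-1}|0\rangle, \tag{3}$$

$$\tau(E)=\sum_{n\ge0}(-1)^n\langle v_n|v_n\rangle\equiv1-\sum_St_SE^{-2S}. \tag{4}$$

A nonzero term of (3) has a vector $q$ of orbital charges with $n\ge|q|^2/2$. Its total exponent is therefore $S=q\cdot\delta-nd\le|q||\delta|-|q|^2|\delta|^2/4\le1$. Hence $n$ is bounded and $\tau$ is a finite sum.

Consider the equation

$$(\pi T)^2\Big(E\frac{d}{dE}\Big)^2\Psi=\Big[E^2\tau(E)-\frac{H^2}{4}\Big]\Psi \tag{5}$$

and its solutions that decay along $\arg E=\pi l$, for $l=0,\pm1$:

$$\Psi_l\simeq \mathrm i^{\,l}(E^2\tau)^{-1/4}\exp\Big[-\frac{(-1)^l}{\pi T}\int^E\!\sqrt\tau\,dE\Big]. \tag{6}$$

The primitive is taken term by term in powers of $1/E$. If it contains a logarithm, the scale $\Lambda$ of that logarithm is the cut-off. **We shall prove that the impurity partition function is the Stokes multiplier of Eq. (5):**

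$$\Psi_1+\Psi_{-1}=Z\,\Psi_0,\qquad F_{imp}=-T\ln Z. \tag{7}$$

Changing the integration constant in (6) only adds a constant to $F_{imp}$. Since the $\Psi_l$ are entire functions of the couplings, the expansion of $Z$ in $M$ converges at every temperature.

**The Coulomb gas.** Put $h=H/2\pi T$ and use units with $2\pi T=1$. Place $n$ flips $S^+$ at $z_i=e^{\mathrm i\theta_i}$ and $n$ flips $S^-$ at $w_j=e^{\mathrm i\theta_j'}$. The two kinds alternate around the circle. Let $\phi$ be the total length of the arcs on which the spin is down. The expansion in $M$ is [11,14]

$$Z=2\cosh\pi h+\sum_{n\ge1}\frac1{n!^2}\sum_{\rm labels}\int d^n\theta\,d^n\theta'\;e^{h(\pi-\phi)}\,\mathcal C\,\prod_ix_i^{s_i}\prod_jy_j^{s'_j}, \tag{8}$$

$$\mathcal C=(-1)^n\prod_iz_i\prod_jw_j\ \Big\langle\prod_iO^{i\dagger}(z_i)\prod_jO^j(w_j)\Big\rangle,\qquad x_i=\frac{\prod_j|z_i-w_j|}{\prod_{i'\ne i}|z_i-z_{i'}|}.$$

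The $y_j$ are defined in the same way with $z\leftrightarrow w$. The average is that of free fermions with propagator $1/(\zeta-\zeta')$.

Consider a group of flips of size $\epsilon$ that fuses into a fermion operator of dimension $\Delta$.

- If the group reverses the spin, it contributes $\int d\epsilon\,\epsilon^{\Delta-2+2\sum' s}$, where $\sum'$ runs over the flips of the minority kind. Only $\Delta=0$ could diverge. That term has an odd number of propagators and cancels under time reflection.
- Otherwise it contributes $\int d\epsilon\,\epsilon^{\Delta-2+\sum s}$. Again only $\Delta=0$ can diverge. By reflection this term is the same for both spin directions, so it is a shift of the ground state energy.

We remove the shift in the standard way, by treating $d$ as an independent parameter and continuing from large negative $d$. At a pole the subtraction leaves the logarithm mentioned after Eq. (6). The solutions (6) are meromorphic in $d$, so it is enough to prove (7) when all $s$ are large. All integrals then converge absolutely.

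**Residues as variables.** For any $2n$ distinct nonzero complex points and a constant $a=1/b$, put $R(\zeta)=a\prod_j(1-\zeta/w_j)/\prod_i(1-\zeta/z_i)$. Define $x_i$ and $y_j$ by

$$R=a+\sum_i\frac{x_i\zeta}{\zeta-z_i},\qquad \frac1R=b+\sum_j\frac{y_j\zeta}{\zeta-w_j}. \tag{9}$$

For the configurations in (8) choose $a=-\mathrm ie^{-\mathrm i\phi/2}$. Then $x_i,y_j$ are the positive numbers defined above, and their sums are $X=Y=\ell\equiv2\sin(\phi/2)$. In general the points obey

$$P_j\equiv a+\sum_i\frac{x_iw_j}{w_j-z_i}=0,\qquad Q_i\equiv b+\sum_j\frac{y_jz_i}{z_i-w_j}=0. \tag{10}$$

Conversely, if distinct points obey (10), the product of the two expressions in (9) has no poles and equals 1. By a *solution* we mean such a set of points, up to a common factor.

For subsets $I,J$ let $X_I,Y_J$ be the partial sums, and put $D_{IJ}=(a+X_I)(b+Y_J)-1$. Adding the equations $x_iQ_i=0$ and $y_jP_j=0$ over these subsets gives

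$$D_{IJ}+\sum_{i\in I,\,j\notin J}\frac{x_iy_jz_i}{z_i-w_j}+\sum_{i\notin I,\,j\in J}\frac{x_iy_jw_j}{w_j-z_i}=0. \tag{11}$$

For the full sets this is the constraint $D\equiv aY+bX+XY=0$.

For physical values of $a,x,y$ all solutions lie on a circle (compare Ref. 18). Indeed, $\mathrm{Re}\,a=\mathrm{Re}\,b=-\ell/2$, and $\mathrm{Re}[w/(w-z)]-\frac12$ has the sign of $|w|-|z|$. The equation for a point of largest modulus, and then the others, force all moduli to be equal. The points alternate because $\mathrm iR$ is real and monotonic between its poles.

On the circle, Eqs. (10) are the stationarity conditions of

$$\sum_{ij}x_iy_j\ln\Big|\sin\frac{\theta_i-\theta'_j}2\Big|-\cos\frac\phi2\Big(\sum_ix_i\theta_i-\sum_jy_j\theta_j'\Big).$$

This function is strictly concave modulo rotations. It tends to $-\infty$ at the boundary of each of the $n!(n-1)!$ alternating cyclic orderings. So each ordering contains exactly one solution, and generic complex parameters also give $n!(n-1)!$ solutions.

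The Jacobian matrix $L$ of $(x_iQ_i,y_jP_j)$ with respect to $(\ln z,\ln w)$ is the Laplacian of a bipartite graph with weights

$$c_{ij}=-\frac{x_iy_jz_iw_j}{(z_i-w_j)^2},\qquad \sum_ic_{ij}=\sum_jc_{ij}=1.$$

Let $\det'L$ be its principal minor of order $2n-1$. By Kirchhoff's formula it is a sum over spanning trees.

The Jacobian of the same functions with respect to $(x,y)$ is $\pm1$, because (10) makes the matrices $x_iz_i/(z_i-w_j)$ and $y_jw_j/(w_j-z_i)$ inverse to each other. One equation can be traded for $D=0$. Therefore, at fixed $a$,

$$\frac{d^n\ln z\;d^n\ln w}{d\ln(\text{scale})}=\pm\frac{d^nx\,d^ny\;\delta(D)}{\det'L}. \tag{12}$$

The rescaling $(a,x,y)\to(\lambda a,\lambda x,y/\lambda)$ leaves the solutions and $L$ unchanged. We use it to fix $X=Y$ instead of $a$, which replaces $\delta(D)$ by $2\delta(\ln X/Y)\,\delta(D)\,d\ln a$. On the circle $c_{ij}>0$, and we get

$$\int d^n\theta\,d^n\theta'\;\mathcal C\,(\cdots)=2\pi\int_0^{2\pi}\!d\phi\int d^nx\,d^ny\;\delta(X-\ell)\,\delta(Y-\ell)\,\mathcal A\,(\cdots),\qquad \mathcal A=\sum_{\rm solutions}\frac{\mathcal C}{\det'L}. \tag{13}$$

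**The sum over solutions.** The central step is the identity

$$\mathcal A=\sum_{r\ge1}\ \sum_{(I_1,J_1)\dots(I_r,J_r)}\ \prod_{\nu=1}^rt_{I_\nu J_\nu}\prod_{\nu=1}^{r-1}\frac1{-D_\nu}. \tag{14}$$

The inner sum runs over ordered partitions of the flips into blocks with $|I_\nu|=|J_\nu|\ge1$, and $D_\nu$ is $D_{IJ}$ for the union of the first $\nu$ blocks. For a block with $n$ flips of each kind,

$$t_{IJ}=(-1)^{n-1}\langle u_I(x)|u_J(y)\rangle,\qquad |u_J(y)\rangle=\sum_{\sigma}\frac{O^{\sigma_1}_{-1}\cdots O^{\sigma_n}_{-1}|0\rangle}{y_{\sigma_1}(y_{\sigma_1}+y_{\sigma_2})\cdots(y_{\sigma_1}+\dots+y_{\sigma_n})}. \tag{15}$$

Here $\sigma$ runs over the orderings of $J$, and the $x_i$ in the bra are not conjugated.

We prove (14) by induction on $n$. Fix generic positive ratios $\hat x=x/X$ and $\hat y=y/Y$. The remaining parameter is $\mu=-a/X$, with $XY=1/[\mu(1-\mu)]$. After multiplication by $(XY)^n$, both sides of (14) are rational functions of $\mu$. We compare them at all points of the Riemann sphere.

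*(a) Finite $\mu\ne0,1$.* If no solution degenerates, $\mathcal A$ is a sum of multidimensional residues and is regular, even where solutions merge [19].

A group containing both kinds of points cannot collapse to a point $\zeta_0\neq0$. The sum of $x_iQ_i(z_i-\zeta_0)/z_i$ and $y_jP_j(w_j-\zeta_0)/w_j$ over the group would tend to $X_IY_J\ne0$. Points of one kind cannot collide on their own either, since $z_i(1/R)'(z_i)=1/x_i$ stays nonzero, and likewise for the $w_j$.

The only other possibility is that a group $(I,J)$ shrinks towards the origin by a factor $\epsilon\to0$. By (11) this requires $D_{IJ}=0$, which holds for at most one pair $(I,J)$ at a given $\mu$. In the limit the inner and outer groups solve (10) with the constants $a$ and $a+X_I$. In particular $|I|=|J|$.

Conversely, take any two such solutions. Eq. (11) reads $D_{IJ}+\kappa\epsilon+O(\epsilon^2)=0$, where $\kappa=-2\sum_{I}x_iz_i\sum_{j\notin J}y_j/w_j$ is generically nonzero. By the implicit function theorem they combine into exactly one solution. The weights $c_{ij}$ joining the two groups add up to $\kappa\epsilon\simeq-D_{IJ}$. Hence

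$$\det{}'L\simeq-D_{IJ}\,\det{}'L_{in}\,\det{}'L_{out},\qquad \mathcal C\to\mathcal C_{in}\,\mathcal C_{out}.$$

Thus $\mathcal A$ has a simple pole $\mathcal A_{in}\mathcal A_{out}/(-D_{IJ})$. By the induction hypothesis the right side of (14) has the same pole.

*(b) $\mu\to\infty$.* We approach this point through physical values $\ell\to0$, where $D_{IJ}\simeq\mathrm i\ell(\hat X_I-\hat Y_J)$. If a proper subgroup were separated from the rest by much more than $\ell$, Eq. (11) would give $D_{IJ}=o(\ell)$, which is false for generic ratios. So all distances are $O(\ell)$, and the $c_{ij}$ and $\det'L$ are bounded below. Since $c_{ij}\le1$, no distance is $o(\ell)$. Hence $\mathcal A=O(\ell^{-2n})$.

On the right side of (14) the product of the $t_{IJ}$ is $O(\ell^{-2n})$. For fixed blocks, the sum over their orderings is a tree amplitude of the equation

$$\partial_+\partial_-\Phi=\Big(1-\sum_\nu t_{I_\nu J_\nu}e^{-X_{I_\nu}T_+-Y_{J_\nu}T_-}\Big)\Phi$$

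with the incoming wave $e^{-aT_+-bT_-}$. Put $\Phi=e^{-aT_+-bT_-+W}$. The amplitude is the residue at $D=0$, which is the same for $e^W$ and for $W$. The equation for $W$ has the single vertex $\partial_+W\partial_-W=O(\ell^2)$ and propagators $1/D_{IJ}=O(1/\ell)$. An amputated tree with $r$ sources has $r-1$ vertices and $2r-2$ propagators, so it is $O(1)$. Both rational functions are therefore bounded at infinity.

*(c) $\mu=0,1$.* At $\mu=0$ only the term $r=1$ survives on the right. It is shown in the Appendix that $(XY)^n\mathcal A$ is regular there and has the same value. Both sides are symmetric under $\mu\to1-\mu$, which corresponds to $\zeta\to1/\zeta$.

The difference of the two functions thus has no poles and vanishes at $\mu=0$. This proves (14).

As a check, take $\mathcal C=|z_1-w_1|^{-2}|z_2-w_2|^{-2}$ and $x_i=y_j=\ell/2$. The two solutions have $c_{11}=\cos^2(\phi/4)$ and $\sin^2(\phi/4)$. Both sides of (14) equal $(2/\ell)^4[2/\sin^2(\phi/2)-1]$.

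**Integration.** We substitute (13) and (14) into (8). In each block charge neutrality makes the total exponent $S$ the same for both kinds of flips. We integrate at fixed block sums, using homogeneity and

$$\int\frac{\prod_idy_i\,y_i^{s_i}e^{-y_i}}{y_1(y_1+y_2)\cdots(y_1+\dots+y_n)}=\prod_i\frac{\Gamma(1+s_i)}{s_1+\dots+s_i}.$$

This turns (15) into (3). The term of $Z$ with $r$ blocks is therefore $\sum t_{S_1}\cdots t_{S_r}\,\mathcal I(S_1,\dots,S_r)$, where

$$\mathcal I=2\pi\int_0^{2\pi}\!d\phi\,e^{h(\pi-\phi)}\int\prod_{\nu=1}^r\frac{(X_\nu Y_\nu)^{S_\nu-1}dX_\nu dY_\nu}{\Gamma(S_\nu)^2}\ \frac{\delta(\sum X_\nu-\ell)\,\delta(\sum Y_\nu-\ell)}{\prod_{\nu<r}(-D_\nu)}. \tag{16}$$

The exchange matrices now enter only through $\tau$. Put $\Gamma_h(\sigma)=\Gamma(\sigma+\mathrm ih/2)\Gamma(\sigma-\mathrm ih/2)$. In the Appendix we show that

$$\mathcal I=4\pi^2\sum_{\sigma_1\dots\sigma_r}\frac1{\Gamma_h(1-\sigma_1)\,\Gamma_h(\sigma_r+S_r)}\prod_{\nu=1}^{r-1}\frac{\Gamma_h(\sigma_{\nu+1})}{\Gamma_h(\sigma_\nu+S_\nu)}, \tag{17}$$

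where $\sigma_1\in\mathbb Z$ and $\sigma_{\nu+1}-\sigma_\nu-S_\nu=0,1,2,\dots$ We also show there that the Stokes multiplier of (5) has exactly this expansion. This completes the proof of (7). Series of a related type were found for one channel in Ref. 20.

## 3. Thermodynamic Properties in Zero Magnetic Field

The function $\tau$ factorizes when there is axial symmetry. Let the orbitals carry spin projections $m_\alpha$, and let $M$ raise $m$ by one. Then $O^j_{-1}$ conserves the level number minus $m$. The Fermi sea splits into independent shells, in each of which the orbitals with $m$ below some value $r$ are filled.

Let $U$ be the matrix obtained from the series $\sum_n|v_n\rangle$ by replacing each $O^j_{-1}$ with the corresponding one-element part of $M$. Each shell contributes an overlap of two Slater determinants:

$$\tau=\prod_r\tau_r,\qquad \tau_r=\det_{m<r}\big(\eta U^\dagger\eta U\big),\qquad \eta=\mathrm{diag}\,(-1)^{m_\alpha-m_{min}}. \tag{18}$$

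For $k$ equivalent spin-1/2 channels this gives $\tau=[1-(E_K/E)^{2s}]^k$ with $E_K^{2s}=\Gamma(s)^2|M|^2$. Eq. (5) is then the equation proposed in Refs. 6, 8 and 9.

For electrons of spin $j$ there is one coupling $M_r$ for each pair of neighbouring projections. Jacobi's identity for minors gives

$$(E\partial_E)^2\ln\tau_r=-4g_r^2,\qquad g_r^2=\Gamma(1+s_r)^2|M_r|^2E^{-2s_r}\frac{\tau_{r-1}\tau_{r+1}}{\tau_r^2}. \tag{19}$$

This is the Leznov–Saveliev solution of the Toda chain [21]. It implies $(E\partial_E)^2\ln g_r=4g_r^2-2g_{r-1}^2-2g_{r+1}^2$, which has the form of the one-loop scaling equations. Their solution thus determines the exact free energy.

For $j=1$, with $u_r=\Gamma(s_r)^2|M_r|^2E^{-2s_r}$, we find

$$\tau=\Big[1-u_1+\frac{s_1^2\,u_1u_2}{(s_1+s_2)^2}\Big]\Big[1-u_2+\frac{s_2^2\,u_1u_2}{(s_1+s_2)^2}\Big]. \tag{20}$$

Equal couplings give $(1-u/2)^4$, the known equivalence with four channels [3,12].

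The bound $S\le1$ supplies a general definition of the Toulouse limit. It is the case in which the bound is reached, so that $E^2\tau$ tends to a nonzero constant as $E\to0$. For spin-1/2 channels and for spin-$j$ electrons this happens at $\delta_\alpha=2m_\alpha/k$, where $k=2\sum m_\alpha^2$. All $s$ then equal $1/k$, and $E^2\tau$ is a polynomial of degree $k$ in $E^{2/k}$.

For equivalent channels this is the limit of Ref. 4, with the potential $(E^{2/k}-E_K^{2/k})^k$. At $k=2$ Eq. (5) is Whittaker's equation. With $T_K=2E_K$ it gives the Emery–Kivelson result

$$Z=\frac{2\sqrt\pi\,(2\Lambda/\pi T)^{T_K/\pi T}}{\Gamma(\frac12+T_K/\pi T)}.$$

For $j=3/2$ we have $k=10$. Take $M_1=M_3$ and put $u_1=3v$, $u_2=4\rho v$, so that $v\propto E^{-1/5}$. The ratio of the transverse couplings has its rotationally invariant value at $\rho=1$. Eq. (18) gives $\tau=\tau_1^2\tau_2$, with

$$\tau_1=(1-v)^3+(\rho-1)v^2(3-v),\qquad \tau_2=\rho(1-v)^4+(1-\rho)(1-\rho v^4). \tag{21}$$

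Eqs. (5), (7) and (21) determine the free energy at all $T$, $H$ and $\rho$.

At low temperatures Eq. (5) is semiclassical, with $T$ in the role of Planck's constant. The rest of this section and the next one use the WKB method as in Refs. 7 and 8. Unlike Eq. (7), these statements are not proved rigorously here.

The dominant turning point must be real, since a complex pair would make $Z$ oscillate in sign. Let the largest real zero of $\tau(E)$ have multiplicity $k^*$. The local equation has a power potential with Stokes multiplier $2\cos[\pi/(k^*+2)]$, which is the ground state degeneracy of the $k^*$-channel model.

For $\rho>1$, $\tau_1$ is positive on $0\le v\le1$, while $\tau_2$ is negative at $v=\rho^{-1/2}$. For $\rho<1$, $\tau_2$ is positive on this interval and $\tau_1(1)<0$. By (19) the first zero of the factor that vanishes is simple. Hence $k^*=1$ for $\rho>1$, $k^*=10$ for $\rho=1$, and $k^*=2$ for $\rho<1$.

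Near $\rho=1$, with $x=1-v$ and $\varepsilon=\rho-1$, we have

$$\tau\simeq x\,(x^3-4\varepsilon)(x^3+2\varepsilon)^2.$$

The crossover away from the ten-channel point therefore occurs at $T\propto\varepsilon^2$. This agrees with the dimension 1/2 of the anisotropy operator found in Ref. 12.

## 4. Thermodynamic Properties at T = 0

The leading WKB exponent gives the ground state energy

$$\frac2\pi\int_{E_0}\frac{dE}{E}\sqrt{E^2\tau-H^2/4},$$

where $E_0$ is the largest real zero of the radicand. The divergence at the upper limit does not depend on $H$. For arbitrary exchange matrices the magnetization is thus a single quadrature:

$$\langle S^z\rangle=\frac H{2\pi}\int_{E_0}^\infty\frac{dE}{E\sqrt{E^2\tau(E)-H^2/4}}. \tag{22}$$

For $\tau=1$ it equals 1/2. In the two-channel Toulouse limit, for $H<T_K$, it becomes

$$\langle S^z\rangle=\frac{H\,\mathrm{arccosh}(T_K/H)}{\pi\sqrt{T_K^2-H^2}},$$

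which is the formula obtained from the Bethe ansatz in Ref. 4.

## 5. Conclusion

The free energy of the model (1) is given at all temperatures and fields by Eqs. (3)–(7). In the Toulouse limit one linear equation replaces the $k$ nonlinear equations of Ref. 4. The same formula holds for arbitrary phase shifts and for exchange matrices with no symmetry, where the earlier exact methods do not apply.

The result is restricted to impurity spin 1/2, whereas Ref. 4 also treats higher spins. It concerns the scaling limit, with irrelevant couplings dropped and no transverse field.

## 6. Appendix

**The point $\mu=0$.** Put $p_i=1/z_i$ and write $R=-\gamma\prod_j(\zeta-w_j)/\prod_i(1-p_i\zeta)$. Let $\Pi_l(p,w)$ be the coefficient of $\zeta^l$ in this ratio of products. Expanding (9) at $\zeta=0$ and $\zeta=\infty$ gives, for $l=1,\dots,n$,

$$A_l\equiv\sum_i\hat x_ip_i^l=\gamma_1\Pi_l(p,w),\qquad B_l\equiv\sum_j\hat y_jw_j^l=\gamma_2\Pi_l(w,p). \tag{23}$$

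Here $\gamma_1=\gamma/X$ and $\gamma_2=-1/(\gamma Y)$, so $\gamma_1\gamma_2=-\mu(1-\mu)$. For small $\mu$ we choose both of them small.

For positive weights the system $A=B=0$ has only the zero solution, of multiplicity $n!^2$. So (23) has $n!^2$ roots near the origin. Both sides of each equation in (23) obey the same linear recursion for $l>n$, and hence they agree for all $l\ge1$. Each root therefore reproduces (9), with distinct nonzero points, and solves (10). A rescaling of the points changes $\gamma$ by its $n$-th power, so each solution appears $n$ times. This accounts for all $n!(n-1)!$ solutions.

Let $\mathcal D$ be the Jacobian of (23) with respect to $(p,w)$, and let $\Delta(p)=\det p_i^{\,l-1}$. The system is linear in $\hat x,\hat y$, with Vandermonde matrices. We combine this fact with (12), trading the scale for $\gamma$ and using $\partial D/\partial\ln\gamma=-(1-2\mu)XY$. The result is

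$$\mathcal D=\pm\,n(1-2\mu)(XY)^{1-n}\Delta(p)\Delta(w)\det{}'L.$$

The sign is a constant. To fix it, take $\hat x_i=\hat y_j=1/n$ and put the points on two regular polygons. The matrix $c$ is then circulant. As $\mu\to0$ the nontrivial eigenvalues of $cc^T$ are $-l(n-l)XY/n^2$ with $l=1,\dots,n-1$, so that $\det'L\simeq n!(n-1)!(XY)^{n-1}n^{-2n}$. Since $\mathcal D\simeq n!^2n^{-2n}\Delta(p)\Delta(w)$, the sign is plus.

Using $\prod p_i\prod w_j=R(0)/R(\infty)=-\mu/(1-\mu)$, we obtain

$$(XY)^n\mathcal A=(-1)^{n-1}\frac{1-2\mu}{(1-\mu)^2}\sum_{\rm roots}\frac{\tilde{\mathcal C}\,\Delta(p)\Delta(w)}{\mathcal D},\qquad \tilde{\mathcal C}=\prod_iz_i^2\,\Big\langle\prod O^{i\dagger}\prod O^j\Big\rangle. \tag{24}$$

Because $M$ is strictly triangular, $\tilde{\mathcal C}$ has at most simple poles between flips of the same kind. The numerator is therefore holomorphic at the origin. The sum is regular at $\mu=0$ and tends to the residue of the numerator divided by $\prod_lA_lB_l$ [19].

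It remains to show that, whenever $f\Delta$ is holomorphic,

$$\mathrm{Res}\,\frac{f\,\Delta\,d^nw}{B_1\cdots B_n}=\sum_\sigma\frac{\mathrm{CT}_\sigma f}{\hat Y_1\hat Y_2\cdots\hat Y_n},\qquad \hat Y_j=\hat y_{\sigma_1}+\dots+\hat y_{\sigma_j}. \tag{25}$$

Here $\mathrm{CT}_\sigma$ is the constant term in the region $|w_{\sigma_1}|\gg\dots\gg|w_{\sigma_n}|$.

The right side vanishes when $f\Delta$ is a multiple of some $B_l$. To see this, write

$$B_l=\sum_{j<n}\hat Y_j\,(w_{\sigma_j}^l-w_{\sigma_{j+1}}^l)+\hat Y_nw_{\sigma_n}^l.$$

The $j$-th term removes both the denominator $\hat Y_j$ and the pole at $w_{\sigma_j}=w_{\sigma_{j+1}}$. It therefore cancels against the ordering with these two indices exchanged. The last term has no constant part.

Both sides of (25) depend only on the part of $f\Delta$ of degree $n(n-1)/2$. In this degree the polynomials modulo the $B_l$ form a one-dimensional space, spanned by the Jacobian $n!\,\Delta\prod\hat y_j$ [19]. For $f=1$ both sides equal $1/\prod\hat y_j$, which proves (25).

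The constant term replaces each $O^j(w_j)$ by $O^j_{-1}$, and each $z_i^2O^{i\dagger}(z_i)$ by the adjoint mode. Thus (24) and (25) give the value (15) at $\mu=0$.

**The integral (16).** We have $|a+X|^2=1-X(\ell-X)<1$ for $0<X<\ell$, so each $1/(-D_\nu)$ can be expanded in a geometric series. For large $S_\nu$ it may be integrated term by term. Since $b=\bar a$,

$$\mathcal I=2\pi\sum_{n_1\dots n_{r-1}\ge0}\int d\phi\,e^{h(\pi-\phi)}|f(\phi)|^2,\qquad f=I^{S_r}\lambda^{n_{r-1}}\cdots I^{S_2}\lambda^{n_1}e_{S_1}\big|_{\lambda=a+\ell}.$$

Here $e_S=(\lambda-a)^{S-1}/\Gamma(S)$, and $I^S$ is the fractional integral in $\lambda$ starting at $a$, so that $I^{S'}e_S=e_{S+S'}$.

With $\vartheta=-a\partial_a$ one has $\lambda e_S=(S+\vartheta)e_{S+1}$. Put $N_\nu=S_1+n_1+\dots+n_{\nu-1}+S_\nu$. In Pochhammer notation,

$$f=\prod_{\nu<r}(N_\nu+\vartheta)_{n_\nu}\,e_{N_r}.$$

By homogeneity $\vartheta=-\mathrm i\partial_\phi-(N_r-1)/2$ at $\lambda=a+\ell=-\mathrm ie^{\mathrm i\phi/2}$. The Fourier transform of $\ell^{N_r-1}$ is a beta integral, and we get

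$$\int_0^{2\pi}e^{\mathrm iu(\pi-\phi)}f\,d\phi=\frac{2\pi}{\Gamma(1-\sigma_1)\Gamma(\sigma_r+S_r)}\prod_{\nu<r}\frac{\Gamma(\sigma_{\nu+1})}{\Gamma(\sigma_\nu+S_\nu)},$$

where $\sigma_1=u-(N_r-1)/2$ and $\sigma_{\nu+1}=\sigma_\nu+S_\nu+n_\nu$. Parseval's formula for $e^{h(\pi-\phi)/2}f$, with the frequencies $u\in(N_r-1)/2+\mathbb Z$, now gives (17).

**The Stokes multiplier.** With $E=e^{\xi/2}$, Eq. (5) reads $\Psi''=(e^\xi\tau-h^2/4)\Psi$. Take $h$ real and nonzero; other values follow by analyticity. For $S>1/2$ the normalization (6) is equivalent to $\Psi_l/K(\xi-2\pi\mathrm il)\to1$, where $K=2K_{\mathrm ih}(2e^{\xi/2})$. This limit is uniform for $|\mathrm{Im}\,\xi-2\pi l|\le2\pi$.

Let $Z$ now denote the Stokes multiplier, and define

$$\chi(\sigma)=Z\int_{\xi_0}^{\infty}e^{-\sigma\xi}\Psi_0\,d\xi-\sum_{l=\pm1}\int_{\xi_0}^{\infty+2\pi\mathrm il}e^{-\sigma\xi}\Psi_l\,d\xi.$$

By the Stokes relation this does not depend on $\xi_0$, and the boundary terms cancel on integration by parts. Hence

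$$(\sigma^2+h^2/4)\,\chi(\sigma)=\chi(\sigma-1)-\sum_St_S\,\chi(\sigma-1+S).$$

For $\tau=1$ the Mellin transform of $K$ gives

$$\chi_0=(2\cosh\pi h-2\cos2\pi\sigma)\,\Gamma_h(-\sigma)=\frac{4\pi^2}{\Gamma_h(1+\sigma)}. \tag{26}$$

The ratio $g=\chi/\chi_0$ obeys

$$g(\sigma-1)=g(\sigma)+\sum_St_S\frac{\Gamma_h(\sigma)}{\Gamma_h(\sigma+S)}\,g(\sigma+S-1). \tag{27}$$

For $\sigma\to+\infty$ choose $\xi_0=2\ln\sigma$, and let the contours run first vertically and then horizontally. The integrals are dominated by the saddle point at $\xi_0$, where the $\Psi_l$ approach their unperturbed forms. Thus $g\to1$.

For $\sigma\to-\infty$ through the integers, the integrals are dominated by the distant parts of the three horizontal rays. Then $\chi/\Gamma_h(-\sigma)\to Z-2$, and so

$$Z-2=(2\cosh\pi h-2)\,g(-\infty).$$

Iterating (27) from $+\infty$ gives

$$g(-\infty)=1+\sum_{r\ge1}\sum t_{S_1}\cdots t_{S_r}\sum_{\sigma_1\dots\sigma_r}\prod_{\nu=1}^r\frac{\Gamma_h(\sigma_\nu)}{\Gamma_h(\sigma_\nu+S_\nu)},$$

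with the same ranges as in (17). By (26), $(2\cosh\pi h-2)\Gamma_h(\sigma_1)=4\pi^2/\Gamma_h(1-\sigma_1)$ for integer $\sigma_1$. Therefore $Z=2\cosh\pi h+\sum t_{S_1}\cdots t_{S_r}\,\mathcal I$, with $\mathcal I$ given by (17), as required.
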